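\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\swapnumbers
\newtheorem*{theorem*}{Theorem}
\newtheorem*{question*}{Question}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\SE}{\mathcal S\mathcal E}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\dcl}{\mathrm{dcl}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\convex}{\mathrm{convex}}
\newcommand{\cat}{{}^\frown}
\newcommand{\pre}{\sqsubseteq}

\title{No Borel criterion for pro-definability of spaces of definable types}
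\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03C45, Secondary 03E15, 03C64, 12J25}
\keywords{Pro-definability, definable types, stably embedded pairs, dp-minimality,
co-analytic sets}

\begin{document}

\begin{abstract}
Cubides Kovacsics and Ye asked for a characterization of the NIP theories whose
definable types are uniformly definable, and of those whose stably embedded pairs form
an elementary class. We show that neither class has a Borel characterization: both are
complete co-analytic. For the second class this already holds among dp-minimal theories.

We also show that the two properties differ for dp-minimal theories, and that both fail
for the real exponential field with a convex valuation.
\end{abstract}

\maketitle

\section{Introduction}

The model-theoretic approach to Berkovich spaces of Hrushovski and Loeser \cite{HL}
starts by turning a space of definable types into a pro-definable set. This is possible
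whenever definable types are \emph{uniformly} definable. In \cite{CY}, Cubides Kovacsics
and Ye established uniform definability for o-minimal theories, Presburger arithmetic,
the classical valued fields and closed ordered differential fields. Their method is to
show that the class $\SE(T)$ of stably embedded pairs of models of $T$ is elementary.
More positive results have followed \cite{CHY,HH,CVY}. On the negative side there are an
example of Newelski \cite[Section 5]{CY} and certain ordered abelian groups \cite{HLT}.

The positive cases are all verified through structure theorems special to the theory at
hand, and one would like a general criterion. Two questions in \cite{CY} ask for one.
\begin{enumerate}[(A)]
\item Which NIP, or dp-minimal, theories have uniformly definable definable types?
\item For which NIP theories $T$ is $\SE(T)$ elementary?
\end{enumerate}
The usual dividing lines, such as stability, NIP, dp-minimality and the finite cover
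property, are arithmetical conditions on a countable theory. So is the existence of
Skolem functions. Any countable combination of such conditions is Borel. We prove that
no Borel condition answers either question.

\begin{theorem*}[Later Theorem \ref{thm:A}]
There is a continuous map assigning to each tree $S$ on $\omega$ a complete NIP theory,
whose definable types are uniformly definable if and only if $S$ is well-founded.
\end{theorem*}

\begin{theorem*}[Later Theorem \ref{thm:B}]
There is a continuous map assigning to each tree $S$ on $\omega$ a complete dp-minimal
theory, whose stably embedded pairs form an elementary class if and only if $S$ is
well-founded.
\end{theorem*}

Both properties are co-analytic, so these theorems determine their exact complexity.
They also apply to decidable theories (Corollary \ref{cor:borel}). The reason behind
them is that a non-uniform family of definitions only counts if it extends to complete
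definable types, or to whole stably embedded models. Such an extension may require
infinitely many successive choices, and we arrange these choices along an arbitrary tree.

The criterion of \cite{CY} deduces uniform definability from two hypotheses: $\SE(T)$ is
elementary, and every definable type is realized in a stably embedded extension. The
second is a form of the extension property studied in \cite{CHY}. It cannot be dropped,
even for dp-minimal theories (Proposition \ref{prop:differ}).

The theories above are built for the purpose. Our last result shows that the obstruction
also occurs very close to the list of \cite{CY}: their theorem on real closed valued
fields does not survive the addition of the exponential function.

\begin{theorem*}[Later Theorem \ref{thm:C}]
Let $T$ be the theory of $\R_{\exp}$ or of $\R_{\an,\exp}$. The definable types of
$T_\convex$ are not uniformly definable, and $\SE(T_\convex)$ is not elementary.
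\end{theorem*}

One case remains open. We settle (B) for dp-minimal theories, but (A) only for NIP
theories: our examples for (A) have infinite dp-rank.

Section \ref{sec:prelim} collects definitions and the facts we use. Sections \ref{sec:UD}
and \ref{sec:SE} treat (A) and (B) respectively. Section \ref{sec:exp} deals with
exponential fields and ends with a question.

\section{Preliminaries and notation}\label{sec:prelim}

\subsection{Uniform definability and pairs}

Languages are countable and may be multi-sorted, and theories are complete. The complete
theories in a fixed language form a closed subset of a Cantor space. A theory is
\emph{dp-minimal} if, for any two mutually indiscernible sequences and any single element
$a$ of any sort, one of the sequences is indiscernible over $a$. Equivalently, there is
no ict-pattern of depth two in one variable \cite[Chapter 4]{Simon}.

We say that $T$ has \emph{uniform definability of definable types} (UDDT) if for each
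formula $\varphi(x;y)$ there are finitely many formulas $\psi_i(y;z_i)$ with the following
property: for each definable type $p(x)$ over a model $M$, the set
$\{c\in M^{y}\mid \varphi(x,c)\in p\}$ is defined by an instance of some $\psi_i$.
Finitely many formulas can be coded by one, so this is the notion of \cite{CY}.

\begin{remark}
By \cite[Lemma 2.5.1]{HL} and \cite[Section 4]{CY}, UDDT makes each space of definable
types pro-definable, in such a way that the relation $\varphi(x,c)\in p$ is relatively
definable in $(p,c)$. Conversely, a formula defining this relation is a uniform
definition for $\varphi$. So our results on UDDT are results on pro-definability in this
sense.
\end{remark}

A pair $(N,M)$ with $M\preceq N\models T$ belongs to $\SE(T)$ if every finite tuple from
$N$ has a definable type over $M$. The compactness argument in the next lemma is the one
of \cite[Section 6]{CY}.

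\begin{lemma}\label{lem:pairs}
The class $\SE(T)$ is elementary if and only if for each $\varphi(x;y)$ there are finitely
many $\psi_i(y;z_i)$ such that, for all $(N,M)\in\SE(T)$ and $a\in N^x$, the set
$\varphi(a,M)$ is defined in $M$ by an instance of some $\psi_i$.
\end{lemma}

\begin{proof}
If such formulas exist, the sentences expressing their property axiomatize $\SE(T)$ among
elementary pairs. If they do not exist for some $\varphi$ and $\SE(T)$ is elementary,
compactness gives a pair in $\SE(T)$ and a tuple $a$ with $\varphi(a,M)$ not definable,
which is absurd.
\end{proof}

\begin{lemma}\label{lem:upper}
The set of theories with UDDT is co-analytic, and so is the set of theories $T$ with
$\SE(T)$ elementary.
\end{lemma}

\begin{proof}
Fix $\varphi$ and finitely many $\psi_i$. If they do not have the required property, then
by L\"owenheim--Skolem there is a countable witness: a countable model with a definable
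type, or a countable stably embedded pair with a tuple. Being a witness is a Borel
condition. Co-analytic sets are closed under countable unions and intersections.
\end{proof}

\subsection{Trees}

A \emph{tree on $\omega$} is a non-empty set $S\subseteq\omega^{<\omega}$ closed under
initial segments. We write $\pre$ for the initial segment relation and $[S]$ for the set
of infinite paths. The well-founded trees, those with $[S]=\emptyset$, form a complete
co-analytic set \cite[Sections 27.A and 32.B]{Kechris}. Put
\[
S^+=\{\emptyset\}\cup\{m\cat s\mid m\in\omega,\ s\in S\}.
\]
If $S$ is well-founded then so is $S^+$. Otherwise $S^+$ has a path starting with $m$,
for every $m$.

We will also meet interpretable partial orders $H$ which, in a standard model, are
forests with finitely many roots in which each node has finitely many predecessors and at
most two immediate successors. We call them \emph{binary forests}. In any model, a
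\emph{branch} of $H$ is a downward closed chain with no upper bound. For a definable set,
being a branch is a first order property.

\begin{lemma}\label{lem:branch}
Let $M\preceq N$, let $H$ be a binary forest interpreted over $M$, and let
$h\in H(N)\setminus H(M)$ have a definable type over $M$. Then
$C=\{z\in H(M)\mid z\leqslant h\}$ is a definable branch.
\end{lemma}

\begin{proof}
The set $C$ is a definable, downward closed chain, and it contains a root. If $z\in C$
then $z<h$, so $h$ lies above an immediate successor of $z$, and this successor is in $M$.
Thus $C$ has no greatest element. By transfer from the standard model, every non-empty
definable chain with an upper bound has a greatest element.
\end{proof}

\subsection{The $2$-adic field}

We use three facts about $\Q_2$, whose valuation is denoted by $v$.
\begin{enumerate}[(Q1)]
\item Its theory is decidable \cite{AK} and dp-minimal \cite{DGL}, hence NIP.
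\item Every type over $\Q_2$ is definable \cite{Delon}.
\item For each formula $\theta(x;y)$ with $x$ a single variable there is $m\geqslant1$
such that, for every $c$, the truth value of $\theta(x,c)$ is constant on the non-zero
$m$-th powers $x$ of sufficiently large valuation.
\end{enumerate}
Fact (Q3) follows from Macintyre's quantifier elimination \cite{Mac}, since near $0$ a
polynomial lies in the same coset of the $n$-th powers as its lowest monomial. It implies
that for a formula $\theta(e;y)$ with $e$ ranging over the value group there is $m$ such
that each $\theta(e,c)$ has constant truth value on the large multiples of $m$.

\section{Uniform definability in NIP theories}\label{sec:UD}

\subsection{The construction}

Let $\beta_n$ be the infinite binary word $1^n000\cdots$, and let $w|e$ denote the prefix
of length $e$ of a word $w$. Let $A$ be the set of sequences
\[
x=(u;w_1,w_2,\ldots),\qquad u\in2^{<\omega},\quad w_i\in2^\omega .
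\]
For $s\in\omega^{<\omega}$ we define $P_s\subseteq A$ and $f_s\colon P_s\to2^{<\omega}$ by
induction. Put $P_\emptyset=A$ and $f_\emptyset(x)=u$. Then put
\[
P_{s\cat n}=\{x\in P_s\mid 1^n0\pre f_s(x)\},\qquad f_{s\cat n}(x)=w_{|s|+1}|e,
\]
where $e$ is the length of the longest common prefix of $f_s(x)$ and $\beta_n$. Thus, the
further $f_s(x)$ follows $\beta_n$, the more of the next coordinate is visible. The sets
$P_s$ with $s$ of a given length are pairwise disjoint.

The language $\cL$ has one sort and the following symbols:
\begin{itemize}
\item for each $s$, the predicate $P_s$ and the relation $x\pre_s y$, meaning that
$x,y\in P_s$ and $f_s(x)\pre f_s(y)$;
\item for each $s\cat n$, a predicate $B_{s\cat n}(x)$, meaning that $x\in P_s$ and
$f_s(x)\pre\beta_n$;
\item for each $m\geqslant1$, a predicate $D_m(x)$, meaning that $m$ divides the length of
$u$.
\end{itemize}
For a tree $S$, let $A_S$ be the structure on $A$ in which the $D_m$ and the symbols
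indexed by nodes of $S$ have these meanings, and all other symbols are empty. Let
$T_S=\Th(A_S)$. For a finite tree $S_0$, let $\cL_{S_0}$ consist of the $D_m$ and the
symbols indexed by nodes of $S_0$. Modulo $T_S$, every formula is equivalent to an
$\cL_{S_0}$-formula for some finite $S_0\subseteq S$.

\begin{lemma}\label{lem:NIP}
The theory $T_S$ is NIP. Whether a sentence belongs to $T_S$ can be decided from finitely
many values of the characteristic function of $S$.
\end{lemma}

\begin{proof}
Identify $2^\omega$ with $\Z_2$ by binary expansion. Finite words become balls, and
$\beta_n$ becomes $2^n-1$. If the nodes of $S_0$ have length at most $k$, the symbols of
$\cL_{S_0}$ only involve $u,w_1,\ldots,w_k$. Identify the set of remaining tails with
$\Z_2$ by any bijection. This interprets the $\cL_{S_0}$-reduct of $A_S$ in $\Q_2$,
effectively in $S\cap S_0$. Now apply (Q1).
\end{proof}

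For $s\in S$, let $W_s$ be the partial order associated with the preorder $\pre_s$. In
$A_S$ it consists of all binary words of length at least some integer depending on $s$.
So it is a binary forest. We regard $f_s$ as the quotient map onto $W_s$, and $B_{s\cat n}$
as a branch of $W_s$ when $s\cat n\in S$.

\begin{lemma}\label{lem:named}
Let $s\in S_0\subseteq S$ with $S_0$ a finite tree. In any model of $T_S$, a branch of
$W_s$ defined by an $\cL_{S_0}$-formula with parameters is $B_{s\cat n}$ for some
$s\cat n\in S_0$.
\end{lemma}

\begin{proof}
For a given formula this is a first order statement, so we may work in $A_S$. Let $\beta$
be an infinite word different from all $\beta_n$ with $s\cat n\in S_0$, and let $c$ be a
finite tuple. Choose a prefix $z\in W_s$ of $\beta$ so long that
\begin{itemize}
\item $z$ is longer than $f_s(c_i)$ for each entry $c_i\in P_s$;
\item $|z|>n$ and $z\not\pre\beta_n$ whenever $s\cat n\in S_0$.
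\end{itemize}
Define an involution $\alpha$ of $A$ as follows. If $x\in P_s$ and $f_s(x)$ properly
extends $z$, flip the bit following $z$ in the coordinate from which $f_s(x)$ is read.
Otherwise leave $x$ fixed.

On $W_s$ this induces the automorphism exchanging the two subtrees above $z$. For
$s\cat n\in S_0$, it preserves $B_{s\cat n}$, membership in $P_{s\cat n}$, and the length
of the common prefix of $f_s(x)$ and $\beta_n$. It therefore changes no $P_t$ with
$t\in S_0$, and no $f_t$ with $t\in S_0\setminus\{s\}$. It also preserves the length of
$u$. So $\alpha$ is an automorphism of the $\cL_{S_0}$-reduct which fixes $c$ and moves
the branch $\beta$.
\end{proof}

\subsection{Definable types and paths}

\begin{lemma}\label{lem:step}
Let $M\models T_S$ and let $a$ be an element with $\tp(a/M)$ definable. Suppose that
$s\in S$, $a\in P_s$ and $f_s(a)\notin W_s(M)$. Then for some $n$ we have $s\cat n\in S$,
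$a\in P_{s\cat n}$ and $f_{s\cat n}(a)\notin W_{s\cat n}(M)$.
\end{lemma}

\begin{proof}
By Lemmas \ref{lem:branch} and \ref{lem:named}, there is $s\cat n\in S$ such that $f_s(a)$
lies above every node of $B_{s\cat n}(M)$. In particular $a\in P_{s\cat n}$.

In $A_S$, the length of $f_{s\cat n}(x)$ determines which nodes of $B_{s\cat n}$ lie below
$f_s(x)$. So $T_S$ implies that if $f_{s\cat n}(x)=f_{s\cat n}(x')$, then $f_s(x)$ and
$f_s(x')$ lie above the same nodes of $B_{s\cat n}$. For $x'\in M$, the node $f_s(x')$ does
not lie above all of $B_{s\cat n}(M)$. Hence $f_{s\cat n}(a)\neq f_{s\cat n}(x')$.
\end{proof}

Given a finite tree $S_0\subseteq S$, write $x\,E\,x'$ if $x$ and $x'$ lie in the same sets
$P_s$ and have the same values $f_s$, for all $s\in S_0$. This is a definable equivalence
relation. All relations of $\cL_{S_0}$ other than equality are $E$-invariant. Hence, in any
model,
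\begin{equation}\label{eq:perm}\tag{E1}
\text{a permutation preserving each $E$-class is an $\cL_{S_0}$-automorphism.}
\end{equation}

\begin{proposition}\label{prop:wf}
If $S$ is well-founded, then $T_S$ has UDDT.
\end{proposition}

\begin{proof}
Let $\varphi(x;y)$ be an $\cL_{S_0}$-formula and let $a=(a_1,\ldots,a_r)$ have a definable
type over $M$. If some $f_s(a_i)$ were outside $W_s(M)$, iterating Lemma \ref{lem:step}
would produce a path through $S$. So all these values lie in $M^{\mathrm{eq}}$, and by
elementarity there are $m_i\in M$ with $a_i\,E\,m_i$. We take $m_i=a_i$ when $a_i\in M$.

By \eqref{eq:perm}, for $c$ in $M$ the formula $\varphi(a,c)$ holds if and only if
$\varphi(x,c)$ holds for some tuple $x$ such that
\begin{itemize}
\item $x_i\,E\,m_i$ for all $i$, and $x_i=x_j$ exactly when $a_i=a_j$;
\item $x_i=m_i$ if $a_i\in M$, and $x_i$ is not an entry of $c$ if $a_i\notin M$.
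\end{itemize}
This is a formula in $c$ with parameters $m_i$. It depends only on $\varphi$, on the
equalities between the $a_i$, and on which $a_i$ lie in $M$. So finitely many formulas
suffice.
\end{proof}

\begin{proposition}\label{prop:if}
Let $(n_0,n_1,\ldots)\in[S]$. There is a definable type $p(x)$ over $A_S$ whose definition
for the formula $y\pre_\emptyset x$ is $B_{(n_0)}(y)$.
\end{proposition}

\begin{proof}
Put $s_j=(n_0,\ldots,n_{j-1})$ and $x_e=(\beta_{n_0}|e;\beta_{n_1},\beta_{n_2},\ldots)$. Let
$\varphi(x;y)$ be an $\cL_{S_0}$-formula, where the nodes of $S_0\subseteq S$ have length at
most $k$. Consider the definable set $C=B_{s_1}\cap\dots\cap B_{s_{k+1}}$.

Suppose $e>n_0,\ldots,n_k$. Then $x_e\in C$. Moreover, every $x\in C$ with
$|f_\emptyset(x)|=e$ satisfies $f_{s_j}(x)=\beta_{n_j}|e$ for $j\leqslant k$, and so
$x\,E\,x_e$. Fix $c$. If $e$ also exceeds the lengths of the words $f_\emptyset(c_i)$, then
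by \eqref{eq:perm} the formula $\varphi(x,c)$ has the same truth value for all these $x$.

By the interpretation in Lemma \ref{lem:NIP} and by (Q3), there is $m$, independent of
$c$, such that this truth value is constant on the large multiples $e$ of $m$. Hence
\[
p(x)=\{\varphi(x,c)\mid A_S\models\varphi(x_{j!},c)\text{ for all large }j\}
\]
is a complete type, and $\varphi(x,c)\in p$ if and only if
\[
A_S\models(\exists x'\in C)(\forall x\in C\cap D_m)\,
(x'\pre_\emptyset x\rightarrow\varphi(x,c)).
\]
So $p$ is definable. Finally, $y\pre_\emptyset x_e$ holds for all large $e$ if and only if
$f_\emptyset(y)\pre\beta_{n_0}$.
\end{proof}

\begin{theorem}\label{thm:A}
The map $S\mapsto T_{S^+}$ is continuous and takes values in NIP theories. The theory
$T_{S^+}$ has UDDT if and only if $S$ is well-founded.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:NIP} and Proposition \ref{prop:wf}, only the case of an ill-founded $S$
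remains. Then Proposition \ref{prop:if} shows that every $B_{(m)}$ is the definition of
$y\pre_\emptyset x$ for some definable type. By Lemma \ref{lem:named}, the instances of
finitely many formulas define only finitely many of these branches.
\end{proof}

\section{Stably embedded pairs of dp-minimal structures}\label{sec:SE}

To keep the dp-rank equal to one, we now hide the forests in \emph{pairs} of elements. The
path through $S$ will be carried by a parameter in the smaller model.

\subsection{The construction}

For $y,y'\in\Z_2\setminus\{0\}$, write $y\sim y'$ if $v(y)=v(y')$ and
$v(y'/y-1)\geqslant v(y)$. Given a finite or infinite sequence $\sigma$ of natural numbers,
let $F_\sigma$ be the following structure.
\begin{itemize}
\item It has a sort $R$, which is the ring $\Z_2$ with its valuation, in a relational
language.
\item For each $k\geqslant1$ it has a sort $X_k$, which is a copy of
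$(\Z_2\setminus\{0\})/{\sim}$.
\item For each $k\geqslant 1$ it has a relation $Q_k(x,y,x',y')$ on
$R\times X_k\times R\times X_k$, meaning that
\[
v(x)=v(y)\leqslant v(x')=v(y')\quad\text{and}\quad v(y/x-y'/x')\geqslant v(x).
\]
\item For each non-empty $s\in\omega^{<\omega}$ it has a relation
$I_s\subseteq R\times X_{|s|}$. This is the graph of the quotient map if $s\pre\sigma$, and
is empty otherwise.
\end{itemize}
The relation $Q_k$ is a preorder on the pairs $(x,y)$ with $v(x)=v(y)$. Let $H_k$ be the
associated partial order. Its nodes of level $d$ are the elements of $(\Z/2^d\Z)^\times$,
so $H_k$ is a binary forest whose branches correspond to the units of $\Z_2$. Note that $y$
is determined by $x$ and the node of $(x,y)$.

For a tree $S$, let $M_S$ be the disjoint sum of continuum many copies of $F_\sigma$ for
each $\sigma\in S\cup[S]$. It has one more sort $B$, which indexes the copies, and a
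projection from each other sort to $B$. The relations above hold only inside a single copy.
We call the copies \emph{fibres}, and indicate the fibre over $b$ by a superscript. Let
$P_s(b)$ be the formula saying that $I_s$ is non-empty in the fibre over $b$. Put
$T'_S=\Th(M_S)$.

For a finite tree $S_0$, let $\cL'_{S_0}$ be the language obtained by discarding the $I_s$
with $s\notin S_0$. Every reduct of $M_S$ to finitely many sorts and symbols of
$\cL'_{S_0}$ has finitely many kinds of fibres, each occurring continuum many times. It is
determined by $S\cap S_0$ and is effectively interpretable in $\Q_2$. So, as before,
membership of a sentence in $T'_S$ can be decided from finitely many values of the
characteristic function of $S$.

Every model of $T'_S$ is the sum of its fibres, and a sentence true in one fibre is true in
infinitely many. The Feferman--Vaught theorem \cite{FV} therefore gives the following.
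\begin{enumerate}[(FV)]
\item Modulo $T'_S$, every formula is a Boolean combination of equalities between indices
of fibres and formulas relativized to a single fibre. Replacing a fibre by an elementary
extension yields an elementary extension of the sum.
\end{enumerate}

\begin{lemma}\label{lem:dpmin}
The theory $T'_S$ is dp-minimal.
\end{lemma}

\begin{proof}
Each sort of $F_\sigma$ is a definable quotient of a subset of $\Q_2$, and all relations are
definable in $\Q_2$. So $F_\sigma$ is dp-minimal by (Q1). In a given finite language there
are only finitely many $F_\sigma$. Hence for any two formulas, the width of their
ict-patterns of depth two is bounded independently of $\sigma$. By transfer, every fibre of
every model is dp-minimal.

Let $I$ and $J$ be mutually indiscernible sequences, and let $a$ be an element with index
$b$ (or $a=b\in B$). In each coordinate of $I$ or $J$, the indices are either constant or
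pairwise distinct.

Suppose $b$ occurs in a coordinate of $I$ whose indices are not constant. Since $I$ is
indiscernible over $J$, the index $b$ does not occur in $J$. By (FV), $J$ is then
indiscernible over $a$. The same applies with $I$ and $J$ exchanged.

Otherwise $b$ occurs only in coordinates with constant index. These coordinates form two
mutually indiscernible sequences in the fibre over $b$, and one of them is indiscernible
over $a$ in that fibre. By (FV), the corresponding sequence $I$ or $J$ is indiscernible
over $a$.
\end{proof}

\begin{lemma}\label{lem:free}
Let $M\models T'_S$, $b\in B(M)$ and $k\geqslant1$. Suppose $P_s(b)$ fails for all
$s\in S_0$ of length $k$. Then no $\cL'_{S_0}$-formula with parameters defines a branch of
$H^b_k$.
\end{lemma}

\begin{proof}
By transfer we may assume $M=M_S$. Given finitely many parameters, choose $d\geqslant1$
larger than the valuations of those lying in $X_k^b$. Let $\alpha$ multiply the elements of
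$X_k^b$ of valuation greater than $d$ by the unit $1+2^d$, and fix everything else.

We check that $\alpha$ preserves $Q_k(x,y,x',y')$, where
$v(x)=v(y)\leqslant v(x')=v(y')$. If $v(x)\leqslant d$, the ratios $y/x$ and $y'/x'$ are
unchanged modulo $2^{v(x)}$. If $v(x)>d$, both are multiplied by the same unit. By
hypothesis, no relation $I_s$ of $\cL'_{S_0}$ involves $X_k^b$. So $\alpha$ is an
$\cL'_{S_0}$-automorphism fixing the parameters. It sends the branch given by
$h\in\Z_2^\times$ to the one given by $(1+2^d)h$, so it fixes no branch.
\end{proof}

\subsection{Elementarity}

\begin{proposition}\label{prop:SEwf}
Let $S$ be well-founded and $M\preceq N\models T'_S$. Then $(N,M)\in\SE(T'_S)$ if and only
if $N$ and $M$ have the same fibre over each $b\in B(M)$. In particular, $\SE(T'_S)$ is
elementary.
\end{proposition}

\begin{proof}
If these fibres agree, every element of $N\setminus M$ belongs to, or indexes, a fibre
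disjoint from $M$. By (FV), all types over $M$ realized in $N$ are then definable.

Conversely, let $(N,M)\in\SE(T'_S)$ and $b\in B(M)$. The nodes $s$ satisfying $P_s(b)$ form
a chain in $S$, which is finite. So for some $k$, no $s$ of length $k$ satisfies $P_s(b)$.
By Lemma \ref{lem:free}, $H^b_k$ has no definable branch in $M$. By Lemma
\ref{lem:branch}, $H^b_k(N)=H^b_k(M)$. The valuation of any non-zero element of $R^b$ is the
level of a node of $H_k^b$. Hence $R^b(N)$ and $R^b(M)$ have the same set of values
$\Gamma$.

Suppose $x\in R^b(N)\setminus R^b(M)$. The set $\{v(x-z)\mid z\in R^b(M)\}\subseteq\Gamma$
is definable in $M$. It has no greatest element, because the residue field has two
elements. So it is unbounded. The balls of $M$ containing $x$ thus form a definable chain
with arbitrarily small radii. As $\Z_2$ is complete, by transfer they have a common point
$z\in R^b(M)$. Then $v(x-z)$ exceeds every element of $\Gamma$, so $x=z$, a contradiction.
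Therefore $R^b(N)=R^b(M)$.

Finally, let $y\in X_j^b(N)$, and choose $x\in R^b(M)$ with $v(x)=v(y)$. The level of the
node of $(x,y)$ lies in $\Gamma$, so its predecessors in $M$ do not form a branch. By Lemma
\ref{lem:branch} this node lies in $M$, and hence so does $y$.
\end{proof}

\begin{theorem}\label{thm:B}
The map $S\mapsto T'_{S^+}$ is continuous and takes values in dp-minimal theories. The
class $\SE(T'_{S^+})$ is elementary if and only if $S$ is well-founded.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:dpmin} and Proposition \ref{prop:SEwf}, we may assume that $S$ is
ill-founded. Put $M=M_{S^+}$. Given $m$, choose a path $\sigma\in[S^+]$ starting with $m$,
and $b\in B$ with fibre $F_\sigma$.

Since $\sigma$ is infinite, every $X_k$ is a definable quotient of $R\setminus\{0\}$ in
$F_\sigma$. So $F_\sigma$ is just $\Z_2$ with some imaginary sorts, and by (Q2) all types
over it are definable. Replace this fibre by an elementary extension containing an element
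of non-standard valuation. By (FV), we obtain $N\succeq M$ with
$(N,M)\in\SE(T'_{S^+})$. Let $(x',y')$ represent a node of $H_1^b(N)$ of non-standard level.
Then $Q_1(x,y,x',y')$ cuts out a branch of $H_1^b(M)$.

If $\SE(T'_{S^+})$ were elementary, Lemma \ref{lem:pairs} would give a finite tree $S_0$
such that all these branches are defined by $\cL'_{S_0}$-formulas. For $(m)\notin S_0$, this
contradicts Lemma \ref{lem:free} with $k=1$.
\end{proof}

\begin{corollary}\label{cor:borel}
No Borel condition on theories is equivalent to UDDT for countable NIP theories, or to the
elementarity of $\SE(T)$ for countable dp-minimal theories. No hyperarithmetical condition
on decision procedures does so for decidable theories of these kinds.
\end{corollary}

\begin{proof}
The well-founded trees do not form a Borel set, and the indices of recursive well-founded
trees do not form a hyperarithmetical set. The maps in Theorems \ref{thm:A} and
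\ref{thm:B} are continuous, and they effectively turn a recursive tree into a decision
procedure.
\end{proof}

By Lemma \ref{lem:pairs}, UDDT implies that $\SE(T)$ is elementary. The converse is false.

\begin{proposition}\label{prop:differ}
There is a decidable dp-minimal theory $T$ without UDDT for which $\SE(T)$ is elementary.
\end{proposition}

\begin{proof}
Let $S$ consist of the sequences of length at most one, and let $T=T'_S$. By Proposition
\ref{prop:SEwf}, $\SE(T)$ is elementary.

Given $m$, choose $b\in B(M_S)$ with $P_{(m)}(b)$. For non-zero $x\in R^b$, let
$\iota(x)\in X_1^b$ be its image under $I_{(m)}$. By (Q3), for each formula
$\varphi(x,y;z)$ there is $n$ such that, for every $c$, the truth value of
$\varphi(x,\iota(x),c)$ is constant on the non-zero $n$-th powers $x\in R^b$ of large
valuation. These limit values form a complete type over $M_S$. It is definable, because
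the limit is expressed by a formula using $b$ and $I_{(m)}$. Its definition for $Q_1$ is a
branch of $H_1^b$. By Lemma \ref{lem:free}, finitely many formulas cannot define these
branches for all $m$.
\end{proof}

\section{Exponential valued fields}\label{sec:exp}

Let $T$ be an o-minimal theory extending that of real closed fields. A convex subring of a
model is \emph{$T$-convex} if it is closed under all continuous $\emptyset$-definable
functions of one variable, and $T_\convex$ is the theory of models of $T$ with a proper
$T$-convex subring $\cO$. We use the following results.
\begin{enumerate}[(V1)]
\item The theory $T_\convex$ is complete and weakly o-minimal. Every definable subset of a
model $(M,\cO)$ is a Boolean combination of points, intervals and sets $f^{-1}(\cO)$, with
$f$ definable in the o-minimal structure $M$ \cite{DL}.
\item After naming an element above $\cO$, the theory $T_\convex$ has definable Skolem
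functions \cite{D}.
\item Let $T_\an=\Th(\R_\an)$, and let $K\subseteq K\langle y\rangle$ be an extension of
models of $(T_\an)_\convex$ generated by one element. If $v(y)\notin vK$, then the residue
field is unchanged and the value group is $vK\oplus\Q v(y)$. This is a case of the Wilkie
inequality \cite{D}.
\item In a model of $T_{\an,\exp}=\Th(\R_{\an,\exp})$, an elementary $T_\an$-substructure
closed under $\exp$ and $\log$ is an elementary substructure \cite{DMM}.
\end{enumerate}
The closure argument in the next proof is adapted from \cite{DMM}.

\begin{lemma}\label{lem:deep}
Let $(M,\cO)\models(T_{\an,\exp})_\convex$. Let
$M\supsetneq \cO_0\supsetneq \cO_1\supsetneq\cdots\supsetneq\cO$ be convex subrings such that,
for $x>1$, we have $x\in \cO_k$ if and only if $\log x\in \cO_{k+1}$. Then $\cO_0$ is not
definable in $(M,\cO)$.
\end{lemma}

\begin{proof}
Let $\xi_0$ realize the cut of $M$ just above $\cO_0$, and let $M'$ be the model of
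$T_{\an,\exp}$ generated by $M$ and $\xi_0$. Put $\xi_{k+1}=\log\xi_k$, so that $\xi_k$
realizes the cut just above $\cO_k$. Let
\[
\cO'=\{x\in M'\mid |x|<a\text{ for all }a\in M\text{ with }a>\cO\}.
\]
This is a $T_{\an,\exp}$-convex subring lying over $\cO$ \cite{DL}. Let $v$ be its valuation.
We first show that $M'$ and $M$ have the same residue field.

The values $v(\xi_k)$ are $\Q$-linearly independent over $vM$. Otherwise some product
$m\prod_{k=i}^j\xi_k^{q_k}$, with $0<m\in M$ and $q_i\neq0$, is a unit of $\cO'$. Its
logarithm $\log m+\sum_k q_k\xi_{k+1}$ then lies in $\cO'$. Both $\cO'$ and the $\xi_{k+1}$
with $k>i$ are bounded by elements of $\cO_{i+1}$. Hence $|\xi_{i+1}-m'|\leqslant r$ for some
$m'\in M$ and $r\in \cO_{i+1}$. This is impossible, since the cut of $\xi_{i+1}$ is invariant
under translation by $\cO_{i+1}$.

Call an elementary $T_\an$-substructure $K$ of $M'$ containing $M$ \emph{admissible} if it is
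closed under $\log$ and has the same residue field as $M$. Let $K_0$ be the $T_\an$-structure
generated by $M$ and all the $\xi_k$. By (V3), it has the same residue field as $M$, and its
positive elements have the form $m\prod\xi_k^{q_k}(1+\varepsilon)$ with $m\in M$ and
$v(\varepsilon)>0$. As $\log(1+\varepsilon)$ is given by a restricted analytic function,
$K_0$ is admissible. By Zorn's lemma it lies in a maximal admissible $K$.

Suppose $y\in K$ and $\exp y\notin K$. If $v(\exp y)=v(a)$ with $0<a\in K$, then
$y-\log a\in\cO'\cap K$. So $y-\log a=o+\varepsilon$ with $o\in\cO$ and $v(\varepsilon)>0$,
which gives $\exp y=a\exp(o)\exp(\varepsilon)\in K$. Thus $v(\exp y)\notin vK$. By (V3), the
$T_\an$-structure $K\langle\exp y\rangle$ has the same residue field as $K$, and its positive
elements have the form $a\exp(qy)(1+\varepsilon)$. So it is admissible, contradicting
maximality. Therefore $K$ is closed under $\exp$, and $K=M'$ by (V4).

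It follows that no element of $M'$ realizes the cut just above $\cO$. Indeed, such an element
would lie in $\cO'$, and hence within distance $1$ of an element of $\cO$.

Now suppose $\cO_0$ is definable. The cut above $\cO_0$ has no endpoint in $M$. By (V1), it
is therefore a boundary of some set $f^{-1}(\cO)$, where $f$ is definable in $M$ and is
continuous and strictly monotone on an interval containing the cut. Then $|f(\xi_0)|\in M'$
realizes the cut just above $\cO$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:C}
Let $T$ be the theory of a reduct of $\R_{\an,\exp}$ expanding $\R_{\exp}$. Then $T_\convex$
does not have UDDT, and $\SE(T_\convex)$ is not elementary.
\end{theorem}

\begin{proof}
Let $(M,\cO)\models(T_{\an,\exp})_\convex$, and view it also as a model of $T_\convex$. Fix
$a>\cO$ in $M$. Writing $\exp_r$ for the $r$-th iterate of $\exp$, put
\[
V_r=\{x\in M\mid |x|\leqslant\exp_r(ja)\text{ for some }j\in\cO\}\qquad(r\geqslant1).
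\]
These are proper convex subrings, definable in the language of $T_\convex$. They strictly
contain $\cO$. They strictly increase with $r$, because $\exp a>ja$ for all $j\in\cO$. For
$x>1$, we have $x\in V_{r+1}$ if and only if $\log x\in V_r$.

By weak o-minimality, the conditions $x\in V_r$ and $x>c$ for all $c\in V_r(M)$ determine a
complete definable type $p_r$ of $T_\convex$. Its definition for $|y|<x$ is $V_r$. If $\xi$
realizes $p_r$, then $\dcl(M\xi)$ is a model by (V2), and it is a stably embedded extension
of $M$.

So if $T_\convex$ had UDDT, or if $\SE(T_\convex)$ were elementary (Lemma \ref{lem:pairs}),
a single formula would define infinitely many $V_r$. As in Newelski's example, we pass to a
limit. Take a non-principal ultrafilter on $\omega$ containing the set of these $r$. In the
ultrapower of $(M,\cO)$, let $\cO_k$ be the ultraproduct of the rings $V_{r-k}$. These rings
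satisfy the hypotheses of Lemma \ref{lem:deep}, yet $\cO_0$ is definable. This is a
contradiction.
\end{proof}

In Section \ref{sec:UD}, a single element must choose a branch in each of infinitely many
forests, and this is what makes the dp-rank infinite. In Section \ref{sec:SE} the choices
are spread over a whole model. We do not know whether the difference is essential.

\begin{question*}
Is UDDT a Borel property of countable dp-minimal theories, or of countable theories of
finite dp-rank?
\end{question*}

\end{document}
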